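\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\numberwithin{equation}{section}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rmd}{\mathrm d}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Confined Lagrangian tori]{Intersections of confined Lagrangian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Hind and Kerman proved that any two Hamiltonian images of certain
  non-monotone product tori in $\R^4$ intersect as soon as both lie in a
  given polydisc, although the isotopies may leave the polydisc.
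  They asked whether Floer theory detects these intersections and whether
  their number has a topological lower bound.
  We answer both questions affirmatively.
  In a compactification of the polydisc the two tori have Floer homology
  of dimension four, so that there are at least four intersection points
  in the transverse case.
  Moreover, for long tori it suffices to prescribe the area class and the
  Maslov class.
\end{abstract}

\subjclass[2020]{53D12, 53D35, 53D40}

\maketitle


\section{Introduction\label{intro}}

A surface $L$ in a symplectic $4$-manifold $(X,\omega)$ is
{\bf Lagrangian} if $\omega$ vanishes on its tangent planes.
Two homomorphisms are then defined on $H_2(X,L)$, the symplectic area
$\omega$ and the Maslov index $\mu$.
Both are preserved by Hamiltonian diffeomorphisms, i.e.\ by the time-$1$
maps of time-dependent Hamiltonian flows.
The basic examples in $\R^4=\C^2$ are the product tori
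\[
L(r,s)=\big\{\pi|z_1|^2=r,\ \pi|z_2|^2=s\big\}.
\]

According to Floer \cite{flo88} a closed Lagrangian submanifold of a closed
symplectic manifold that bounds no disc of non-zero area meets each of its
transverse Hamiltonian images in at least as many points as the sum of its
$\Z_2$-Betti numbers. For a torus this number is four.
In $\R^4$ a translation removes all intersections, and such an estimate
requires an additional hypothesis.
Chekanov \cite{chek98} obtained one from a bound on the Hofer norm of the
diffeomorphism.

One may restrict the position of the image instead.
Consider the polydisc
\[
P(a,b)=\big\{\pi|z_1|^2<a,\ \pi|z_2|^2<b\big\}.
\]
We call a torus $L\subset P(a,b)$ a {\bf confined copy} of $L(r,s)$ if it
is the image of $L(r,s)$ under a Hamiltonian diffeomorphism of $\R^4$.
No condition is imposed on the support or on the energy of the isotopy.
This leaves a great deal of freedom. Hind and Opshtein \cite{hiop20}
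showed that for $r<1/2$ the torus $L(r,s)$ has a confined copy in
$P(1,1)$, however large $s$ may be.

In contrast, Hind and Kerman \cite[Corollaries 1.4 and 2.10]{hike26}
proved that any two confined copies of $L(r,s)$ in $P(1,b)$ intersect if
\[
\tfrac12\leq r<1\leq s<b\leq2s.
\]
These tori are not monotone. For monotone tori we refer to
\cite{fai26,hike24}, and for isotopies that stay inside the polydisc to
\cite{posh23}.
Hind and Kerman argue by contradiction and stretch the neck along two tori
that are assumed to be disjoint. In this way one does not learn how many
intersection points there are.
In \cite[Remark 1.5]{hike26} they asked whether the intersections can be
detected by a version of Lagrangian Floer theory, and whether their number
has a topological lower bound.
The second question is answered in Section \ref{prf11}:

\begin{thm}
  \label{four}
  Let $1/2\leq r<1\leq s<b\leq 2s$.
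  Any two transverse confined copies of $L(r,s)$ in $P(1,b)$ have at least
  four points in common.
\end{thm}

The bound is attained by $L(r,s)$ and a small perturbation of it.
The restrictions on the parameters are needed even for the existence of one
intersection point, cf.\ \cite{hike26}.
If $r<1/2$ or $b>2s$ one of the two circles can be displaced inside its
disc, and if $r<s<1$ then $L(s,r)$ is a confined copy that misses $L(r,s)$.

Denote by $X(a,b)$ the product of two spheres of areas $a$ and $b$.
It contains $P(a,b)$ as the complement of the spheres
\[
S_{\infty}=\{\infty\}\times S^2
\qquad\text{and}\qquad
T_{\infty}=S^2\times\{\infty\}.
\]
In the situation of Theorem \ref{four} we have
$P(1,b)\subset X(2r,2s)$, and $L(r,s)$ becomes the product of the equators,
which is non-displaceable.
This does not yet say anything about a confined copy, because the isotopy
that leads to it need not fit into $X(2r,2s)$.
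Nevertheless, the Floer homology is the expected one, which answers the
first question. The notions that occur in the statement are recalled in
Section \ref{floer}, and the proof can be found in Section \ref{prf12}.

\begin{thm}
  \label{hf}
  Let $1/2\leq r<1\leq s<b\leq 2s$, and let $L_0$ and $L_1$ be confined
  copies of $L(r,s)$ in $P(1,b)$.
  Then there are regular almost complex structures $J_i$ and local systems
  $\rho_i$ such that the Floer homology
  \[
  \HF\big((L_0,J_0,\rho_0),(L_1,J_1,\rho_1)\big)
  \]
  in $X(2r,2s)$ is defined and has dimension four.
  In particular, no Hamiltonian diffeomorphism of $X(2r,2s)$ displaces
  $L_1$ from $L_0$.
\end{thm}

We stretch the neck along one torus at a time. This yields a fibration by
symplectic spheres in which the torus is a circle of equators.
After inflation along two of the fibres the torus is standard.
The point is that the inflation leaves the holomorphic curves unchanged and
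alters their weights in the Floer differential by no more than a rescaling
of the Novikov variable.

If $s$ is at least $2r$ the Hamiltonian isotopies can be dispensed with,
see Section \ref{prf13}.

\begin{thm}
  \label{long}
  Let $1/2\leq r<1$ and $2r\leq s<b\leq2s$.
  The conclusions of Theorems \ref{four} and \ref{hf} hold for any two
  Lagrangian tori $L_0,L_1\subset P(1,b)$ for which $H_2(\R^4,L_i)$ has a
  basis of classes of Maslov index $2$ with areas $r$ and $s$.
\end{thm}


\section{Floer homology of tori\label{floer}}

This section describes how Floer homology depends on the almost complex
structure and on the symplectic form.
Throughout, $X=S^2\times S^2$ carries a symplectic form $\omega$, and almost
complex structures are tamed by $\omega$.
The first Chern class of $X$ and the Maslov class of a Lagrangian torus in
$X$ take even values. All curves are counted modulo $2$.


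\subsection{The potential\label{pot}}

Let $L\subset X$ be a Lagrangian torus.
An almost complex structure $J$ is called {\bf regular for} $L$ if all
non-constant holomorphic spheres have Chern number at least $2$, all
non-constant holomorphic discs with boundary on $L$ have Maslov index at
least $2$, and the discs of Maslov index $2$ are cut out transversely.
A generic $J$ is regular.
Indeed, simple spheres and simple discs come in families of dimension
$2c_1-2$ and $\mu-1$, resp., and every disc decomposes into multiples of
simple discs, see \cite{laz11,mcsa04}.
It is enough to perturb $J$ outside a closed set that is disjoint from $L$
and contains no non-constant holomorphic sphere of Chern number $\leq0$.

For regular $J$ the discs in a class $\beta\in H_2(X,L)$ with
$\mu(\beta)=2$ and with one marked point on the boundary form a closed
surface. We write $n_{\beta}(J)\in\Z_2$ for the degree of its evaluation
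map to $L$. This number does not depend on the taming form.

Let $\Lambda$ be the {\bf Novikov field} of all series $\sum T^{\lambda_j}$
over $\Z_2$ whose real exponents are finite in number or tend to $\infty$.
The smallest exponent is the valuation $\val$.
A {\bf local system} on $L$ is a homomorphism $\rho$ from $H=H_1(L)$ to the
group of elements of valuation zero.
Denote by $\Lambda\langle H\rangle$ the ring of series
$f=\sum_{\gamma\in H}a_{\gamma}z^{\gamma}$ with $\val(a_{\gamma})\ra\infty$.
It is complete for $\val(f)=\min\val(a_{\gamma})$, and its elements can be
evaluated on local systems.
A basis of $H$ gives variables $z_1,z_2$, and we set
\[
\nabla f=\big(z_1\partial_{z_1}f,\,z_2\partial_{z_2}f\big).
\]
The {\bf potential} of $(L,J)$ is
\[
W_J=\sum_{\mu(\beta)=2}n_{\beta}(J)\,T^{\omega(\beta)}z^{\partial\beta}
\in\Lambda\langle H\rangle,
\]
and $\rho$ is {\bf critical} if $\nabla W_J(\rho)=0$.
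For the torus $L(a',b')\subset X(a,b)$ the product complex structure is
regular, and the potential equals
\begin{equation}
  \label{toric}
  T^{a'}z_1+T^{a-a'}z_1^{-1}+T^{b'}z_2+T^{b-b'}z_2^{-1}.
\end{equation}
For the product of the equators the trivial local system is critical.


\subsection{The Floer complex\label{cplx}}

Let $L_0$ and $L_1$ be transverse Lagrangian tori with regular almost
complex structures $J_0$ and $J_1$, and let $J_t$ be a generic path between
these. Join each intersection point to a base point of $L_0$ and to a base
point of $L_1$ by paths in the tori.
Then a strip $u$ between two intersection points has boundary classes
$\partial_iu\in H_1(L_i)$, oriented as the boundary of $u$. Put
\[
\partial x=\sum_{y,u}T^{\omega(u)}z^{\partial_0u}w^{\partial_1u}\,y,
\qquad x,y\in L_0\cap L_1,
\]
where $u$ runs through the $J_t$-holomorphic strips of index $1$ from $x$
to $y$, taken up to translation.
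The coefficients lie in $\Lambda\langle H_1(L_0)\oplus H_1(L_1)\rangle$.
We use the following two standard facts.

\begin{itemize}
\item[(F1)]
  $\partial^2=\big(W_{J_0}(z)+W_{J_1}(w)\big)\id$.
\item[(F2)]
  If $W_{J_0}(\rho_0)=W_{J_1}(\rho_1)$ then the homology
  $\HF\big((L_0,J_0,\rho_0),(L_1,J_1,\rho_1)\big)$ of the complex over
  $\Lambda$ obtained by evaluating at $(z,w)=(\rho_0,\rho_1)$ is
  independent of the path $J_t$.
  Up to isomorphism it does not change if one of the two triples is
  replaced by its image under a Hamiltonian diffeomorphism.
\end{itemize}

By (F2) the Floer homology is also defined for non-transverse tori.
The proofs are those of Oh \cite{oh93}, with Novikov coefficients in place
of monotonicity and with sphere bubbles treated as in \cite{hosa95}.
In dimension four no virtual techniques are needed.
The reason is that the structures $J_0$ and $J_1$ along the boundary of the
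strip are never varied, so that every disc bubble has Maslov index at least
$2$. The device of giving each Lagrangian surface its own almost complex
structure is taken from \cite{sei15}. For the general theory see
\cite{fooo09}.


\subsection{Changing the almost complex structure\label{chj}}

The potential depends on $J$ only through a change of variables.
This is a special case of a theorem of Fukaya \cite{fuk10},
cf.\ \cite{aur07}.
We deduce the version that we need from (F1), in the spirit of the
treatment of wall-crossing in \cite{pato20}.

\begin{prop}
  \label{wall}
  Let $J_0$ and $J_1$ be regular for the same torus $L$.
  There are $h_1,h_2\in\Lambda\langle H\rangle$ of positive valuation such
  that $\Psi(z)=\big(z_1(1+h_1),z_2(1+h_2)\big)$ satisfies
  \[
  W_{J_0}=W_{J_1}\circ\Psi.
  \]
  If $\rho$ is critical for $W_{J_0}$ then
  $\HF\big((L,J_0,\rho),(L,J_1,\Psi(\rho))\big)$ has dimension four.
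\end{prop}

The Jacobian of $\Psi$ in logarithmic coordinates is the identity up to
terms of positive valuation. Therefore, the two potentials have the same
terms of lowest order in $T$, and
\begin{equation}
  \label{gradval}
  \val\nabla W_{J_0}(\rho)=\val\nabla W_{J_1}\big(\Psi(\rho)\big)
\end{equation}
for all $\rho$. Here the valuation of a vector is the smallest valuation of
an entry.

\begin{proof}
  Choose a Morse function $f$ on $L$ with four critical points
  $x_0,x_1,x_2,x_3$ of indices $0,1,1,2$.
  Move $(L,J_1)$ by a small Hamiltonian diffeomorphism to the graph of
  $\pm\varepsilon\,\rmd f$ in a Weinstein neighbourhood $N$ of $L$.
  The sign is chosen such that strips of index $1$ inside $N$ raise the
  Morse index. We let the generic paths $J_t$ converge to a fixed path as
  $\varepsilon\ra0$.

  By the mean value inequality \cite[Section 4.3]{mcsa04} a strip of small
  energy has uniformly small gradient and hence stays close to $L$.
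  So there is $\hbar>0$, independent of small $\varepsilon$, such that all
  strips that leave $N$ have energy at least $\hbar$.
  The strips inside $N$ have energy $\varepsilon|f(x)-f(y)|$.
  We rescale the generators by powers of $T$ so that these strips get the
  exponent zero. For small $\varepsilon$ all other strips then have
  exponent at least $\hbar/2$.

  Use corresponding connecting paths on the two tori.
  Then the part of $\partial$ of exponent zero has coefficients in
  $R=\Z_2[v_1^{\pm1},v_2^{\pm1}]$, where $v_i=z_i/w_i$.
  By the same gradient estimate it is the Floer complex with local
  coefficients of the zero section and an exact graph in $T^*L$.
  Hence it is chain homotopy equivalent to the Morse complex of $L$ with
  these coefficients, cf.\ \cite{flo89}, which is the Koszul complex of the
  ideal $I=(v_1-1,v_2-1)$.

  Because the tori are orientable $\partial$ changes the parity of the
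  Morse index. So we can write
  \[
  \partial x_0=\sum_{i=1}^2F_ix_i,\qquad
  \partial x_i=G_ix_0+F_i'x_3\quad(i=1,2),\qquad
  \partial x_3=\sum_{i=1}^2G_i'x_i.
  \]
  A comparison of the top cohomology with that of the Koszul complex shows
  that the exponent zero parts of $F_1',F_2'$ generate $I$.
  The dual complex shows the same for $F_1,F_2$.
  Thus each of these pairs gives a basis of $I/I^2$.
  It follows that the matrices $\nabla_wF$ and $\nabla_wF'$ are invertible,
  with inverses of valuation zero, wherever $w$ equals $z$ up to terms of
  positive valuation. Furthermore, $\val F_i(z,z)\geq\hbar/2$.
  Newton's method in the complete ring $\Lambda\langle H\rangle$ now
  produces a map $\Psi$ of the required form with
  \[
  F_1\big(z,\Psi(z)\big)=F_2\big(z,\Psi(z)\big)=0.
  \]

  By (F1) we have
  \[
  \sum_iG_iF_i=W_{J_0}(z)+W_{J_1}(w)=\sum_iG_i'F_i'
  \qquad\text{and}\qquad
  \sum_iF_i'F_i=0.
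  \]
  The first equation gives $W_{J_0}=W_{J_1}\circ\Psi$.
  Let $\rho$ be critical for $W_{J_0}$. Then $\Psi(\rho)$ is critical for
  $W_{J_1}$ by \eqref{gradval}.
  We differentiate with respect to $w$ at the point $(\rho,\Psi(\rho))$,
  where $F_1=F_2=0$, and obtain
  \[
  \sum_iG_i\nabla_wF_i=0
  \qquad\text{and}\qquad
  \sum_iF_i'\nabla_wF_i=0.
  \]
  Hence $G_i$ and $F_i'$ vanish at this point.
  The remaining equation then yields $\sum_iG_i'\nabla_wF_i'=0$, so that
  the $G_i'$ vanish as well.
  Consequently, $\partial=0$ at $(\rho,\Psi(\rho))$.
\end{proof}


\subsection{Changing the symplectic form\label{chw}}

In the next statement the same curves are weighted by two different
symplectic forms. This idea underlies Fukaya's argument in \cite{fuk10} and
Seidel's relative Fukaya category \cite{sei15}.

\begin{prop}
  \label{rescale}
  Let $L_0$ and $L_1$ be transverse Lagrangian tori, and let $\theta$ be a
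  closed $2$-form that vanishes near both.
  Assume that for some $r,\lambda>0$
  \begin{equation}
    \label{twomon}
    \omega=\frac r2\,\mu+\lambda\,\theta
    \qquad\text{on $H_2(X,L_0)$ and on $H_2(X,L_1)$.}
  \end{equation}
  Let $K\geq0$, and let $J_t$ be a path as in Section \ref{cplx} that is
  tamed by $\omega$ and by $\omega_K=\omega+K\theta$.
  If the Floer homology of $(L_0,J_0)$ and $(L_1,J_1)$ with respect to
  $\omega_K$ is defined and has dimension $k$ for some pair of local
  systems, then the same is true with respect to $\omega$.
\end{prop}

\begin{proof}
  For a smooth strip $u$ from $x$ to $y$ consider the number
  \[
  \omega(u)-\frac r2\ind(u)-\lambda\,\theta(u).
  \]
  It is additive under concatenation.
  Since $X$ is simply connected any two intersection points are joined by
  a smooth strip, and the class of a strip from $x$ to itself is a sum of
  classes of discs on $L_0$ and on $L_1$.
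  On such a class the number vanishes by \eqref{twomon}.
  Therefore it equals $a(x)-a(y)$ for a function $a$ on $L_0\cap L_1$.
  For strips of index $1$ and discs of Maslov index $2$ we get
  \begin{align*}
    \omega_K(u)&=\frac r2+a(x)-a(y)+(\lambda+K)\,\theta(u),\\
    \omega_K(\beta)&=r+(\lambda+K)\,\theta(\beta).
  \end{align*}
  Up to the factor $T^{r/2}$ and a rescaling of the generators, the
  differential for $\omega_K$ is thus given by the weights
  $T^{(\lambda+K)\theta(u)}$.
  Up to the factor $T^r$, the potentials are given by the weights
  $T^{(\lambda+K)\theta(\beta)}$.
  The same holds for $\omega$ with $K=0$, and the curves are the same.

  Let $\iota$ be the continuous automorphism of the field $\Lambda$ that
  multiplies all exponents by $\lambda/(\lambda+K)$.
  It takes the normalized differential and the normalized potentials for
  $\omega_K$ at $(\rho_0,\rho_1)$ to those for $\omega$ at
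  $(\iota\circ\rho_0,\iota\circ\rho_1)$.
  So the equality of the two potentials and the rank of the differential
  are preserved.
\end{proof}


\section{A circle of equators\label{equators}}

In this section we move a single confined copy into a position where
Proposition \ref{rescale} applies. The outcome is Proposition \ref{normal}.

Let $1/2\leq r<1\leq s$, and let $L\subset P(1,2s)$ be a confined copy of
$L(r,s)$. We regard $L$ as a torus in $(X,\omega)=X(1,2s)$.
The images of the coordinate discs give a basis $\beta_1,\beta_2$ of
\[
H_2(\R^4,L)=H_2\big(P(1,2s),L\big)
\]
with Maslov indices $2$ and areas $r$ and $s$.
Together with $A=[T_{\infty}]$ and $B=[S_{\infty}]$, which have Maslov
index $4$, they form a basis of $H_2(X,L)$.

Choose a closed round disc $V\subset S^2$ about $\infty$ so small that
\[
U=(V\times S^2)\cup(S^2\times V)
\]
is disjoint from $L$.
Let $\tau\geq0$ be a $2$-form of integral $1$ that is supported in the
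interior of $V$, and put $\theta_i=\pr_i^*\tau$.
For $u,v\geq0$ the manifold $(X,\omega+u\theta_1+v\theta_2)$ is
symplectomorphic to $X(1+u,2s+v)$ by a map that is the identity on the
polydisc $X\setminus U$.
In particular, we identify $X(2r,2s)$ with $(X,\omega')$, where
\[
\omega'=\omega+(2r-1)\,\theta_1.
\]

We say that an $\omega$-tame almost complex structure is {\bf standard on}
$U$ if it equals the product complex structure there.
It is then tamed by all the forms $\omega+u\theta_1+v\theta_2$.
Its holomorphic curves have non-negative intersection numbers with
$S_{\infty}$ and $T_{\infty}$, so that all non-constant holomorphic spheres
have Chern number at least $2$.


\subsection{Small discs\label{small}}

Apart from the existence of the basis $\beta_1,\beta_2$, the following
lemma is the only place where the Hamiltonian isotopy is used.

\begin{lem}
  \label{nosmall}
  Let $J$ be regular for $L$ and standard on $U$.
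  Then $n_{\beta}(J)=0$ for all $\beta\in H_2(\R^4,L)$ with
  $\mu(\beta)=2$ and $\omega(\beta)<r$.
\end{lem}

\begin{proof}
  The isotopy from $L(r,s)$ to $L$ can be cut off outside a compact set.
  So for large $u$ and $v$ the two tori are Hamiltonian isotopic in
  $X(1+u,2s+v)$.
  By \eqref{toric} and Proposition \ref{wall} the potential $W_J$ for the
  form $\omega+u\theta_1+v\theta_2$ has valuation $r$.
  Any other class of Maslov index $2$ with boundary $\partial\beta$ has the
  form $\beta+j(A-B)$ with $j\neq0$, and intersects $S_{\infty}$ or
  $T_{\infty}$ negatively.
  Hence the coefficient of $z^{\partial\beta}$ in $W_J$ is
  $n_{\beta}(J)\,T^{\omega(\beta)}$, and it must vanish.
\end{proof}


\subsection{Stretching the neck\label{neck}}

Dimitroglou Rizell, Goodman and Ivrii stretch the neck along the boundary
of a Weinstein neighbourhood of $L$ and study the limits of the holomorphic
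spheres of class $A$. After a modification near $L$ these fit together to a
fibration \cite[Theorem D and its proof]{dgi16}.

\begin{thm}[Dimitroglou Rizell--Goodman--Ivrii]
  \label{fibration}
  There is a smooth fibre bundle $p\co X\ra S^2$ with the following
  properties. Its fibres are symplectic spheres of class $A$, and near $U$
  they are complex curves for the product complex structure.
  The restriction $p|_L$ is the composition of a circle bundle
  $L\ra S^1$ with an immersion $\gamma\co S^1\ra S^2$.
\end{thm}

In \cite{dgi16} the two factors have the same area. We apply the result to
the form $\omega+(2s-1)\theta_1$ and start from an almost complex structure
that is the product structure near $U$.
Outside $U$ this form equals $\omega$, and inside $U$ the fibres are
complex. So they are symplectic for $\omega$, and likewise for $\omega'$.

By positivity of intersections the spheres $S^2\times\{w\}$ with $w\in V$
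are fibres, and each fibre meets $S_{\infty}$ once and transversely.
So $p$ has a section of square zero and is trivial as a smooth bundle.
We orient the base by requiring $\omega\wedge p^*\sigma>0$ for area forms
$\sigma$. Then $\theta_2$ is the pull-back under $p$ of a non-negative form.


\subsection{The vertical discs\label{vertical}}

The circle in $L$ over $t\in S^1$ lies in the fibre of $p$ over
$\gamma(t)$. There it bounds a unique closed disc $D_t$ that misses
$S_{\infty}$. The class $\delta=[D_t]\in H_2(\R^4,L)$ is independent of $t$.
The tangent bundle of $D_t$ contributes $2$ to its Maslov index.
The normal bundle is trivialized by $Tp$, with the constant boundary
condition $\R\dot\gamma(t)$, and contributes $0$. So $\mu(\delta)=2$.
An embedded base curve as in the next lemma also occurs in
\cite[Section 2]{hike26}.

\begin{lem}
  \label{embedded}
  We have $\delta=\beta_1$, and $\gamma$ is an embedding.
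\end{lem}

\begin{proof}
  Choose an $\omega$-compatible $J_*$ that is standard on $U$ and preserves
  the tangent planes of the fibres.
  Consider a stable $J_*$-holomorphic disc in the class $\delta$.
  This class has intersection number zero with $S_{\infty}$ and with each
  fibre over the complement of $\gamma$.
  By positivity the same holds for every component.
  If a component is not tangent to the fibres at some point, then its
  composition with $p$ has rank $2$ there. It would therefore have positive
  intersection number with a fibre over the complement of $\gamma$.
  So every component lies in a fibre, and the non-constant ones miss
  $S_{\infty}$. They are therefore branched coverings of discs $D_t$.
  As the total class is $\delta$ the stable disc is a single disc $D_t$.

  The tangential and the normal part of the linearized operator at $D_t$
  live on line bundles of Maslov indices $2$ and $0$. Both are surjective,
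  see \cite[Theorem C.1.10]{mcsa04}.
  The circles $\partial D_t$ sweep out $L$ exactly once.
  With Gromov compactness it follows that $n_{\delta}(J)=1$ for all regular
  $J$ close to $J_*$. Lemma \ref{nosmall} gives $\omega(\delta)\geq r$.

  On the other hand, $\omega(\delta)$ is smaller than the area $1\leq s$ of
  a fibre. Since $\delta=\beta_1+k(\beta_2-\beta_1)$ for some $k\in\Z$,
  which has area $r+k(s-r)$, we conclude that $k=0$.

  Suppose that $\gamma(t)=\gamma(t')$ for $t\neq t'$.
  Then $D_t$ and $D_{t'}$ are closed discs with disjoint boundaries in the
  same punctured fibre. They are not nested because their areas agree.
  They are not disjoint because $2r\geq1$. This is a contradiction.
\end{proof}

With respect to $\omega'$ the fibres have area $2r$. So each circle
$\partial D_t$ is an equator, i.e.\ it cuts its fibre into two discs of
area $r$.

Let $\Delta_0$ and $\Delta_{\infty}$ be the two components of
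$S^2\setminus\gamma$, where $p(T_{\infty})\in\Delta_{\infty}$, and let $F$
be a fibre over $\Delta_0$.
The intersection number of a class in $H_2(\R^4,L)$ with $F$ is the degree
of its boundary over $\partial\Delta_0$. Hence
\[
\beta_1\cdot F=0
\qquad\text{and}\qquad
e:=\beta_2\cdot F\in\{1,-1\}.
\]


\subsection{Inflation\label{inflate}}

Let $\sigma\geq0$ be a $2$-form on the base with integrals $K_0$ over
$\Delta_0$ and $K_{\infty}$ over $\Delta_{\infty}$.
The form $\Omega=\omega'+p^*\sigma$ is symplectic, and it vanishes on $L$.
Evaluation on $\beta_1,\beta_2,A,B$ shows that
\begin{equation}
  \label{areas}
  \Omega(\beta)=\frac r2\,\mu(\beta)
  +\lambda_0\,\beta\cdot F+\lambda_{\infty}\,\beta\cdot T_{\infty}
\end{equation}
for all $\beta\in H_2(X,L)$, where
\[
\lambda_0=K_0+e(s-r)
\qquad\text{and}\qquad
\lambda_{\infty}=K_{\infty}+(2-e)(s-r).
\]
Inflation goes back to Lalonde and McDuff \cite{lamc96}. It was applied to
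fibred tori in \cite{cisc19,dgi16}, and the following lemma is in the same
vein.

\begin{lem}
  \label{straight}
  If $K_0$ and $K_{\infty}$ are sufficiently large, then there is a
  symplectomorphism
  \[
  (X,\Omega)\longrightarrow X(2r,\,2r+\lambda_0+\lambda_{\infty})
  \]
  that maps $L$ onto $L(r,r+\lambda_0)$.
\end{lem}

\begin{proof}
  The space of smoothly embedded closed discs in $S^2$ is homotopy
  equivalent to $S^2$ and hence simply connected.
  So in any trivialization of $p$ the loop of discs $D_t$ is contractible.
  By isotopy extension we can change the trivialization near $\gamma$ to
  make this loop constant. Thus we may write
  $X=S^2\times S^2$, with $p$ the second projection and $L=C\times\gamma$
  for a circle $C$.

  Fix a point $c\in C$. The two halves of a fibre over $\gamma$ and the two
  discs $\{c\}\times\overline{\Delta}_0$ and
  $\{c\}\times\overline{\Delta}_{\infty}$ form a basis of $H_2(X,L)$.
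  Let $\eta$ be the sum of an area form on the first factor, for which both
  sides of $C$ have area $r$, and a $2$-form on the base.
  We choose the latter such that $\eta$ and $\omega'$ agree on this basis.

  The closed forms $\eta_t=(1-t)\omega'+t\eta$ are positive on the fibres.
  For any $2$-form $\sigma_0$ on the base
  \[
  (\eta_t+p^*\sigma_0)^2=\eta_t^2+2\,\eta_t\wedge p^*\sigma_0.
  \]
  So there is an area form $\sigma_0$ such that $\eta_t+p^*\sigma_1$ is
  symplectic for all $t\in[0,1]$ and all $\sigma_1\geq\sigma_0$.
  Assume that $K_0$ and $K_{\infty}$ exceed the total integral of
  $\sigma_0$. Then we can choose $\sigma_1\geq\sigma_0$ with the same
  integrals over $\Delta_0$ and $\Delta_{\infty}$ as $\sigma$.

  The two line segments from $\Omega$ to $\omega'+p^*\sigma_1$ and from
  there to $\eta+p^*\sigma_1$ consist of symplectic forms that vanish on
  $L$ and have the same class in $H^2(X,L;\R)$.
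  Their derivatives have primitives that vanish on $TL$, so that the
  corresponding Moser vector fields are tangent to $L$.
  Hence $(X,\Omega,L)$ is symplectomorphic to a product of two circles in a
  product of two spheres.
  The two horizontal discs above have Maslov index $2$, and their
  intersection numbers with $(F,T_{\infty})$ are $(1,0)$ and $(0,1)$.
  By \eqref{areas} their areas are $r+\lambda_0$ and $r+\lambda_{\infty}$.
\end{proof}


\subsection{The linking number\label{linking}}

It remains to rule out that $L$ winds around $F$ in the wrong direction.
Here we use a second time that $L$ lies in $P(1,2s)$, and not merely in
$P(2r,2s)$.

\begin{lem}
  \label{sign}
  We have $e=1$.
\end{lem}

\begin{proof}
  Suppose that $e=-1$.
  Let $V'\subset\Delta_0$ be a closed disc about $p(F)$.
  Perturb the structure $J_*$ from the proof of Lemma \ref{embedded} outside
  $U\cup p^{-1}(V')$ to a structure $J$ that is regular for $L$.
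  The spheres $F$, $S_{\infty}$ and $T_{\infty}$ are $J$-holomorphic.

  A class of Maslov index $2$ with $\beta\cdot T_{\infty}=0$ can be written
  as
  \[
  \beta=\beta_1+j(\beta_1-\beta_2)+m(A-2\beta_1),
  \qquad
  j=\beta\cdot F,\quad m=\beta\cdot S_{\infty}.
  \]
  If it contains a holomorphic disc then $j,m\geq0$. Its area is
  \[
  \omega(\beta)=r-j(s-r)-m(2r-1).
  \]
  For $j\geq1$ and $m\geq1$ this is at most $1-s\leq0$, and there is no
  such disc. For $j\geq1$ and $m=0$ Lemma \ref{nosmall} applies. Therefore,
  \begin{equation}
    \label{nosection}
    n_{\beta}(J)=0
    \qquad\text{if $\beta\cdot T_{\infty}=0$ and $\beta\cdot F\neq0$.}
  \end{equation}

  Now choose $\sigma$ with support in $V'\cup p(S^2\times V)$ such that
  Lemma \ref{straight} applies and $\lambda_{\infty}>\lambda_0>0$.
  The form $\Omega$ tames $J$, because $J=J_*$ on the support of
  $p^*\sigma$. By Lemma \ref{straight} and \eqref{toric} there is another
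  regular structure on $(X,\Omega)$ for which the potential of $L$ is
  \[
  W=T^r(z_1+z_1^{-1})+T^{r+\lambda_0}z_2+T^{r+\lambda_{\infty}}z_2^{-1}.
  \]
  The derivative $z_2\partial_{z_2}W$ has valuation $r+\lambda_0$ at every
  local system. By \eqref{gradval} the potential $W_J$ with respect to
  $\Omega$ satisfies
  \[
  \val\nabla W_J(\rho)\leq r+\lambda_0
  \qquad\text{for all $\rho$.}
  \]
  However, by \eqref{areas} and \eqref{nosection} every exponent of $T$ in
  $W_J$ is either equal to $r$ or at least $r+\lambda_{\infty}$.
  By Proposition \ref{wall} the terms of exponent $r$ add up to
  $T^r(z_1+z_1^{-1})$, and their gradient vanishes at the trivial local
  system. So at this local system
  $\val\nabla W_J\geq r+\lambda_{\infty}$, which is a contradiction.
\end{proof}


\subsection{A normal position\label{position}}

From now on we work in $X(2r,2s)=(X,\omega')$.
Write $T_0=S^2\times\{0\}$. By an {\bf inflation form} we mean a form
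\[
\theta=\pr_2^*(\tau_0+\tau_{\infty}),
\]
where $\tau_0$ and $\tau_{\infty}$ are non-negative $2$-forms of integral
$1$ that are supported in small discs about $0$ and $\infty$.

\begin{prop}
  \label{normal}
  There is a Hamiltonian diffeomorphism $\psi$ of $X(2r,2s)$ such that
  $L'=\psi(L)$ is disjoint from $T_0\cup T_{\infty}$ and the following holds
  for all inflation forms $\theta$ with sufficiently small support.
  \begin{enumerate}
  \item[(a)]
    $\omega'=\frac r2\,\mu+(s-r)\,\theta$ on $H_2(X,L')$.
  \item[(b)]
    For all large $K$ there is a symplectomorphism from
    $(X,\omega'+K\theta)$ to $X(2r,2s+2K)$ that maps $L'$ onto the product
    of the equators.
  \end{enumerate}
\end{prop}

\begin{proof}
  Since $\omega'(A)<\omega'(B)$, the holomorphic spheres of class $A$ are
  the fibres of a fibration for every tame almost complex structure, and
  they depend smoothly on it, see \cite{abmc00,grom85,mcd90}.
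  A path from $J_*$ to the product structure therefore yields an isotopy
  from $F\sqcup T_{\infty}$ to $T_0\sqcup T_{\infty}$ through symplectic
  submanifolds. It extends to an ambient symplectic isotopy, see
  \cite[Proposition 4]{aur97}, which is Hamiltonian because $X$ is simply
  connected. Let $\psi$ be its time-$1$ map.

  The integral of $\theta$ over a class in $H_2(X,L')$ is its intersection
  number with $T_0+T_{\infty}$.
  So (a) is formula \eqref{areas} for $\sigma=0$ and $e=1$.

  For (b) choose $\sigma\geq0$ with integral $1$ over each of $\Delta_0$
  and $\Delta_{\infty}$, and with support disjoint from $\gamma$, $p(F)$
  and $p(T_{\infty})$. Put $\theta'=\psi_*p^*\sigma$.
  By Lemmas \ref{straight} and \ref{sign} statement (b) holds with
  $\theta'$ in place of $\theta$.
  If the support of $\theta$ is small it is disjoint from that of
  $\theta'$. Then
  \[
  \theta^2=(\theta')^2=\theta\wedge\theta'=0,
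  \qquad
  \omega'\wedge\theta\geq0,
  \qquad
  \omega'\wedge\theta'\geq0.
  \]
  Hence the forms $\omega'+K\big((1-t)\theta+t\theta'\big)$ are symplectic
  for $t\in[0,1]$. They vanish on $L'$ and have the same class in
  $H^2(X,L';\R)$. Moser's argument as in Lemma \ref{straight} completes
  the proof.
\end{proof}


\section{Counting intersection points\label{count}}

We now bring the two tori together and prove the theorems of the
introduction.


\subsection{Proof of Theorem \ref{hf}\label{prf12}}

Both tori lie in $P(1,2s)$. Apply Proposition \ref{normal} to each of them.
This gives Hamiltonian images $L_0'$ and $L_1'$ in $(X,\omega')$.
Choose one inflation form $\theta$ and one $K$ such that (a) and (b) hold
for both, and put $\omega_K=\omega'+K\theta$.
After a small Hamiltonian perturbation away from the support of $\theta$ the
tori $L_0'$ and $L_1'$ are transverse.

Let $J_0$ and $J_1$ be regular for $L_0'$ and $L_1'$, and let $J_t$ be a
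generic path between them. We take all of them equal to the product
structure on the support of $\theta$.
This is possible because the support is disjoint from the tori, and because
the only non-constant holomorphic spheres inside it cover fibres of
$\pr_2$. Each $J_t$ is then tamed by both $\omega'$ and $\omega_K$.

Consider first the form $\omega_K$.
By (b) and \eqref{toric} the potential of $L_0'$ has a critical point for
one regular almost complex structure.
By Proposition \ref{wall} and \eqref{gradval} the potential $W_{J_0}$ has a
critical point $\rho_0$ as well.
Again by (b), there is a symplectomorphism $\chi$ of $(X,\omega_K)$ with
$\chi(L_0')=L_1'$.
The symplectomorphism group of a product of two spheres of different areas
is connected by Abreu and McDuff \cite{abmc00}. So $\chi$ is Hamiltonian.
We apply Proposition \ref{wall} to the structures $J_0$ and $\chi^*J_1$,
which are both regular for $L_0'$.
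Together with (F2) this gives a local system $\rho_1$ on $L_1'$ such that
\[
\dim\HF\big((L_0',J_0,\rho_0),(L_1',J_1,\rho_1)\big)=4
\qquad\text{in $(X,\omega_K)$.}
\]

By (a) the assumption of Proposition \ref{rescale} holds with
$\lambda=s-r>0$. Hence the same equation is true in $(X,\omega')$ for
another pair of local systems.
Finally, we use (F2) to move the two triples back to $L_0$ and $L_1$.
\qed


\subsection{Proof of Theorem \ref{four}\label{prf11}}

If $L_0$ and $L_1$ are transverse, then their intersection points form a
basis of a complex whose homology has dimension four by Theorem \ref{hf}.
\qed


\subsection{Proof of Theorem \ref{long}\label{prf13}}

Observe that $s\geq2r\geq1$.
A class of Maslov index $2$ in $H_2(\R^4,L_i)$ has area $r+k(s-r)$ with
$k\in\Z$. If this is smaller than $r$ then it is at most $2r-s\leq0$, and
the class contains no holomorphic disc.
So Lemma \ref{nosmall} holds for $L_0$ and $L_1$.
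All other steps depend only on the basis $\beta_1,\beta_2$ and apply
unchanged.
\qed

\begin{rem}
  We have not shown that $L_0$ and $L_1$ are Hamiltonian isotopic in
  $X(2r,2s)$. They become so after inflation, and it is only their Floer
  homology that is carried back.
  This last step needs $s>r$, since for $\lambda=0$ there is no automorphism
  $\iota$ as in the proof of Proposition \ref{rescale}.
  For $b>2s$ Hind and Kerman \cite[Theorem 1.3]{hike26} find intersections
  of a confined copy with the family of tori $L(r,t)$, $s\leq t\leq b-s$.
  Those intersections are not treated here.
\end{rem}


\end{document}
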